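\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HS}{\mathrm{HS}}

\title[The kicked rotor with a discontinuous kick]{Critical spectrum and transport for the quantum kicked rotor with a discontinuous kick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A jump in the kick potential is predicted to destroy dynamical localization of the quantum kicked rotor and to replace it with the fractal behavior of an Anderson transition. We prove this for the sawtooth kick with any non-integer slope $a$. We keep the true quadratic kinetic phases and put no arithmetic condition on the period. For almost every quasi-momentum the Floquet operator has no eigenvalues, and its spectrum is purely singular continuous if $|a|<1$. On average over the quasi-momentum, the spectral measure has information dimension strictly between zero and one, and the momentum spreads ballistically with Cauchy-type tails. A continuous spectral component, ballistic transport and positive dimension are obtained for every piecewise Lipschitz kick whose jumps do not sum to zero.
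\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the quantum kicked rotor \cite{ccif} when the kick potential has a jump. For smooth kicks, Fishman, Grempel and Prange \cite{fgp} argued that the kinetic phases $\tau n^2$ act like a random potential and localize the rotor in momentum. Bourgain \cite{bou} proved localization for a weakly driven version of the model, and Shi and Wen \cite{sw} have recently proved it at all couplings for the nearest-neighbor model suggested in \cite{fgp}. Continuous spectrum and nearly ballistic motion are known for residual sets of periods, through very good approximation by resonant ones \cite{cg,df}.

A jump makes the matrix elements of the kick decay like $1/|n-m|$. This is the decay at which Levitov \cite{lev} found resonances on all scales. Numerical and heuristic work predicts that the rotor is then critical, with fractal states and intermediate level statistics \cite{gw1,gw2}. The most studied example is the sawtooth kick \cite{gmo,mlgmg}. It is usually analyzed after replacing $\tau n^2$ by independent random phases, which gives the Ruijsenaars--Schneider ensemble \cite{bgs,bg}. Whether a deterministic rotor with a singular kick behaves like its random counterpart is a separate question, recently studied by non-rigorous field theory in \cite{cl}. The closest theorem we know concerns the degenerate case $\tau=0$. There the operator is a weighted rotation of the circle, and Iwanik, Lema\'nczyk and Mauduit \cite{ilm} proved that a single non-integer jump gives singular continuous spectrum. For $\tau/\pi$ irrational there is no such underlying rotation, and we know of no earlier proof of critical behavior for typical periods.

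We prove it for the sawtooth kick at every period. Only the quasi-momentum is averaged over, and all constants are uniform in $\tau$. The argument shows that each scale contributes a definite amount to the entropy of the spectral measure, and also falls short of the maximal contribution by a definite amount. Instead of counting resonances, which would require independence, we use the fact that each jump adds a term of rank one to the commutator of the evolution with the momentum.

Section 2 defines the model and Section 3 collects general tools. In Sections 4 and 5 we treat all kicks with non-zero total jump. We prove ballistic transport and the existence of continuous spectrum (Theorem \ref{th:cont}) and a lower bound on the dimension (Theorem \ref{th:lower}). These results apply, for instance, to the standard cosine kick of any strength plus an arbitrarily small sawtooth. From Section 6 on, the kick is a sawtooth of non-integer slope $a$. After estimating the density of states, we obtain the Cauchy-type tails (Theorem \ref{th:tails}), purely singular continuous spectrum for $|a|<1$ (Theorem \ref{th:sc}), and the two-sided bound on the dimension for all such $a$ (Theorem \ref{th:main}). Section 10 lists what remains open.

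\section{The model}

Let $\T=\R/2\pi\Z$, with normalized Lebesgue measure. We identify $L^2(\T)$ with $\ell^2(\Z)$ through the basis $e_n=e^{in\theta}$ and write $A(n,m)=\langle e_n,Ae_m\rangle$. The momentum operator is given by $Ne_n=ne_n$.

\begin{definition}
A \emph{kick} is a real function $V$ on $\T$ which is Lipschitz on each of the open arcs left after removing $J\geq1$ points. Its force is the bounded function $f=-V'$, and its mean force is $a=\frac1{2\pi}\int_0^{2\pi}f$. The \emph{sawtooth kick} is $V(\theta)=-a\theta$, $0<\theta<2\pi$.
\end{definition}

Thus $2\pi a$ is the sum of the jumps of $V$. Let $W$ be multiplication by $w=e^{-iV}$. The Floquet operator with period $\tau$ and quasi-momentum $\beta$ is $e^{-i\tau(N+\beta)^2}W$. Up to a constant phase it equals
\begin{equation}
U_x=e^{i(xN-\tau N^2)}W,\qquad x=-2\tau\beta\in\T .
\end{equation}
We take $\tau\in\R$ and $x\in\T$ as the parameters, and write $\E$ for the average over $x$. Positive constants $c,C$ may depend on $V$, but never on $\tau$.

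We measure transport up to times of order $1/\eta$ by
\begin{equation}\label{eq:p}
p(\eta,R)=(1-r^2)\sum_{t\geq0}r^{2t}\,\E\sum_{|n|\geq R}|U_x^t(n,0)|^2,\qquad r=e^{-\eta}.
\end{equation}
This relation between $r$ and $\eta$ is in force throughout. The spectral measure $\mu_x$ is defined by $U_x^t(0,0)=\int e^{-it\lambda}d\mu_x(\lambda)$. Dividing $\T$ into $L$ equal arcs $I_j$, we set
\begin{equation}
S_L(\mu_x)=-\sum_{j=1}^L\mu_x(I_j)\log\mu_x(I_j).
\end{equation}
The lower and upper limits of $\E S_L(\mu_x)/\log L$ are the lower and upper \emph{mean information dimensions}. They are the infinite volume counterparts of the exponent $D_1$ that is computed in \cite{bg,mlgmg} from eigenvectors of truncated matrices.

\begin{remark}
For the sawtooth with $a=0$, $\mu_x$ is a point mass and $S_L=0$. For any other integer $a$, $U_x$ is a weighted shift, $\mu_x$ is Lebesgue measure and $S_L=\log L$. So fractal behavior can occur only for $a\notin\Z$.
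\end{remark}

\section{Some background on covariant operators and entropy}

It is convenient to add a global phase $y\in\T$. We write $\omega=(x,y)$ and $U=U_\omega=e^{iy}U_x$, and from now on $\E$ averages over both variables. The skew shift
\[
T^n(x,y)=(x-2\tau n,\ y+nx-\tau n^2)
\]
preserves Lebesgue measure. A bounded measurable family $A_\omega$ is \emph{covariant} if $A_\omega(n+1,m+1)=A_{T\omega}(n,m)$. Examples are $U$, its projection onto the point spectrum, and multiplication by a bounded function of $\theta$.

We use the trace per unit length, familiar from \cite{bes}. The covariant operators form a von Neumann algebra on which $\tr A=\E A(0,0)$ is a faithful normal tracial state. The norms $\|A\|_q=(\tr|A|^q)^{1/q}$ obey H\"older's inequality, and $\|A\|_2^2=\E\|Ae_0\|^2=\E\|A^*e_0\|^2$. The range projection of a product has trace at most that of the range projection of any factor. The trace of a multiplication operator is the mean of the function. Finally, $\sigma_s(A)=e^{isN}Ae^{-isN}$ is a trace preserving automorphism. It fixes diagonal operators and turns $w(\theta)$ into $w(\theta+s)$.

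Our first lemma is a speed limit. Let $2\pi v$ be the total variation of $w$.

\begin{lemma}\label{le:speed}
For $t\in\Z$, $R>0$ and $\delta\in\R$,
\[
\E\sum_{|n|\geq R}|U^t(n,0)|^2\leq\frac{2v|t|}{R},\qquad
\E\|(U_{x+\delta}^t-U_x^t)e_0\|^2\leq2v|\delta|t^2 .
\]
In particular $p(\eta,R)\leq v/(\eta R)$.
\end{lemma}

\begin{proof}
We have $\|\sigma_s(U)-U\|_1=\frac1{2\pi}\int|w(\theta+s)-w(\theta)|d\theta\leq v|s|$. Telescoping and $\|A\|_2^2\leq\|A\|\|A\|_1$ give
\[
\E\sum_n|e^{isn}-1|^2|U^t(n,0)|^2=\|\sigma_s(U^t)-U^t\|_2^2\leq2v|st| .
\]
The mean of $|e^{isn}-1|^2$ over $0\leq s\leq2/R$ is at least $1$ when $|n|\geq R$. This proves the first bound, and summing over $t$ gives the bound on $p$.

Since $U_{x+\delta}=e^{i\delta N}U_x$, for $t\geq0$ we have
$U_{x+\delta}^te_0=\sigma_\delta(U_x)\sigma_{2\delta}(U_x)\cdots\sigma_{t\delta}(U_x)e_0$.
The same telescoping now gives the second bound. For negative powers use
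$U_{x+\delta}^{-t}e_0=U_x^{-1}\sigma_{-\delta}(U_x^{-1})\cdots\sigma_{-(t-1)\delta}(U_x^{-1})e_0$.
\end{proof}

For $|z|<1$ put $G(z)=(1-zU)^{-1}$ and $g_n(z)=G(z)(n,n)$. Unitarity gives
\begin{equation}\label{eq:ward}
(1-\bar zz')\,G(z)^*G(z')=G(z)^*+G(z')-1,
\end{equation}
and therefore
\begin{equation}\label{eq:u}
u_n(z):=2\re g_n(z)-1=(1-|z|^2)\|G(z)e_n\|^2=(1-|z|^2)\|G(z)^*e_n\|^2 .
\end{equation}
When the argument of $G$, $g_n$ or $u_n$ is omitted, it is $z=r$. Averaging over $y$ removes all cross terms between different powers of $U$. For example,
\[
\E u_n=1,\qquad\|G\|_2^2=\frac1{1-r^2},\qquad p(\eta,R)=(1-r^2)\,\E\sum_{|n|\geq R}|G(n,0)|^2 .
\]
We abbreviate
\[
u(\eta)=u_0(r),\qquad \rho(\eta)=\frac{(1-r^2)|g_0'(r)|}{u_0(r)},\qquad h(\eta)=\E\big(u(\eta)\rho(\eta)^2\big).
\]
Here $u(\eta)$ is the Poisson integral of $\mu_x$ at $re^{iy}$. It is a positive harmonic function of $y+i\eta$, so $\frac12\leq u(s)/u(\eta)\leq2$ for $\eta\leq s\leq2\eta$ by Harnack's inequality. The Schwarz--Pick lemma gives $\rho\leq1$, so $0\leq h\leq1$. Heuristically, $\rho$ is near $1$ where $\mu_x$ looks like an atom at scale $\eta$, and near $0$ where it looks like Lebesgue measure. See \cite{aan} for this use of the hyperbolic derivative.

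\begin{lemma}\label{le:ent}
With an absolute implied constant,
\[
\E S_L(\mu_x)=\int_{1/L}^1(1-h(s))\frac{ds}s+O(1).
\]
\end{lemma}

\begin{proof}
Fix $x$ and take $\eta=1/L$. Let $\lambda$ have law $\mu_x$, and obtain $\lambda'$ by adding an independent variable whose density is the Poisson kernel of radius $r$. Then $\lambda'$ has density $u(\eta)$. Let $j,j'$ be the indices of the arcs containing $\lambda,\lambda'$. The differential entropy of $\lambda'$ is its conditional differential entropy given $j$, plus the mutual information of $j$ and $\lambda'$.

Given $j$, the density of $\lambda'$ is within constant factors of the Poisson kernel centered on $I_j$. So the first term is $-\log L+O(1)$. The second term is $S_L$ minus the entropy of $j$ given $\lambda'$. The latter is at most the entropy of $j-j'$ modulo $L$, which is $O(1)$ because a value $k$ with $|k|\leq L/2$ has probability $O(1/(1+k^2))$. Hence $H(\eta)=\E(u(\eta)\log u(\eta))$ satisfies $H(1/L)=\log L-\E S_L+O(1)$.

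In the variables $(y,\eta)$, the Laplacian of $u\log u$ is $|\nabla u|^2/u=u\rho^2/\sinh^2\eta$. Thus $H''=h/\sinh^2\eta$. Since $H$ and $H'$ vanish at infinity,
\[
H(\eta)=\int_\eta^\infty\frac{(s-\eta)h(s)}{\sinh^2s}\,ds=\int_\eta^1h(s)\frac{ds}s+O(1).\qedhere
\]
\end{proof}

\section{Ballistic transport and continuous spectrum for $a\neq0$}

For a smooth kick $U^*NU-N=f$, and the virial theorem (see e.g.\ \cite{frt}) says that $f$ has zero expectation in every eigenvector. Jumps add a singular force, which could cancel $f$ in a given state. We show that its rank is too small for it to cancel $f$ on a covariant subspace.

Let $P$ be a covariant orthogonal projection which commutes with $U$ and does not depend on $y$. Define $p_P(\eta,R)$ by \eqref{eq:p} with $U_x^tP$ in place of $U_x^t$.

\begin{proposition}\label{pr:virial}
If $a_P=\tr(Pf)\neq0$, then there is $c>0$, depending only on $V$ and $a_P$, such that $p_P(\eta,c/\eta)\geq c$ for $0<\eta\leq c$.
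\end{proposition}

\begin{proof}
For small $s>0$ write $w(\theta+s)/w(\theta)-1=isf_s(\theta)+k_s(\theta)$. Here $k_s$ is supported on the set of $\theta$ for which $[\theta,\theta+s]$ contains one of the $J$ removed points, and $f_s$ vanishes on that set. Then $|f_s|\leq\|f\|_\infty$, and $f_s\to f$ in $L^1$ as $s\to0$. Moreover $\sigma_s(U)-U=U(isf_s+k_s)$.

Put $\Gamma=GP$ and $t_*=(1-r)^{-1}$, so that $\|\Gamma\|\leq t_*$ and $\|\Gamma\|_2^2\leq t_*$. Put $\delta=\|\sigma_s(\Gamma)-\Gamma\|_2$. Multiplying the resolvent identity by $P$ on the left and by $\sigma_s(P)$ on the right, we get
\[
A_0:=P(\sigma_s(\Gamma)-\Gamma)\sigma_s(P)=A_1+r\Gamma Uk_s\sigma_s(\Gamma),\qquad A_1=isr\,\Gamma Uf_s\sigma_s(\Gamma).
\]
Let $\Pi$ be the range projection of $\Gamma Uk_s\sigma_s(\Gamma)$. Then $\tr\Pi\leq Js$ and $A_1=\Pi A_1+(1-\Pi)A_0$. Hence
\begin{equation}\label{eq:up}
|\tr(\Gamma^*A_1)|\leq Js^2t_*^3\|f\|_\infty+\sqrt{t_*}\,\delta .
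\end{equation}
On the other hand, replacing $\sigma_s(\Gamma)$ by $\Gamma$ in $A_1$ changes this trace by at most $st_*\|f\|_\infty\sqrt{t_*}\,\delta$. After the replacement the average over $y$ can be computed:
\[
is\tr(G^*\,rUG^2\,Pf_s)=is\sum_{t\geq0}tr^{2t}\,\tr(Pf_s)=ist_*^2\Big(\frac{a_P}4+o(1)\Big)
\]
as $\eta,s\to0$, at a rate depending only on $V$. With $s=\varepsilon/t_*$, comparison with \eqref{eq:up} gives
\[
\varepsilon\Big(\frac{|a_P|}4-o(1)\Big)\leq J\|f\|_\infty\varepsilon^2+(1+\varepsilon\|f\|_\infty)\frac{\delta}{\sqrt{t_*}} .
\]
Take $\varepsilon=|a_P|/(16J\|f\|_\infty)$. Then $\delta^2\geq ct_*$ for small $\eta$. But $s\leq\varepsilon\eta$, so
\[
\delta^2=\E\sum_n|e^{isn}-1|^2|\Gamma(n,0)|^2\leq t_*\big((\varepsilon\eta R)^2+4p_P(\eta,R)\big).
\]
It remains to choose $\eta R$ to be a small constant.
\end{proof}

\begin{theorem}\label{th:cont}
Let $V$ be a kick with $a\neq0$. There is $c>0$ such that the following hold for every $\tau\in\R$.
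\begin{itemize}
\item[(i)] $p(\eta,c/\eta)\geq c$ for $0<\eta\leq c$.
\item[(ii)] The continuous part of $\mu_x$ has mean mass at least $a^2/\|f\|_{L^2(\T)}^2$. If $\tau/\pi$ is irrational, $U_x$ has some continuous spectrum for almost every $x$.
\item[(iii)] If $af>0$ almost everywhere, as for the sawtooth, then $U_x$ has no eigenvalues for almost every $x$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{pr:virial} with $P=1$. Now let $P$ project onto the point spectrum. Each orbit $\{U^tPe_0\}$ is precompact, so $\sup_\eta p_P(\eta,R)\to0$ as $R\to\infty$ by dominated convergence. The proposition forces $\tr(Pf)=0$.

Therefore $a^2=(\tr(1-P)f)^2\leq\tr(1-P)\,\|f\|^2_{L^2(\T)}$, which is the first claim in (ii). The second follows by ergodicity, because $U_x$ and $U_{x-2\tau}$ are unitarily equivalent up to a phase. In case (iii) we get $\||f|^{1/2}P\|_2=0$. As $|f|^{1/2}$ is injective, $P=0$.
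\end{proof}

\section{A lower bound for the entropy}

If $\rho$ stayed close to $1$ over many scales, the momentum distribution would hardly change over the corresponding range of times. This is incompatible with the two-sided transport bounds we now have.

\begin{lemma}\label{le:second}
For all $\eta,R>0$ we have $\sinh^2\eta\;|\partial_\eta^2p(\eta,R)|\leq\sqrt{1-h(\eta)}$.
\end{lemma}

\begin{proof}
The operator $\Theta=(U-r)G$ is unitary. Let $\varphi=\sqrt{1-r^2}\,Ge_0$, so that $\|\varphi\|^2=u$. Since $G^*(U-r)=U$, we have $|\langle\varphi,\Theta\varphi\rangle|=(1-r^2)|g_0'|=u\rho$. The difference of the rank one operators $\Theta\varphi(\Theta\varphi)^*$ and $\varphi\varphi^*$ thus has eigenvalues $\pm u\sqrt{1-\rho^2}$. For $\chi=\one\{|N|\geq R\}$ it follows that
\[
\big|\E\|\chi\Theta\varphi\|^2-\E\|\chi\varphi\|^2\big|\leq\E\big(u\sqrt{1-\rho^2}\big)\leq\sqrt{1-h}.
\]
Now $\Theta\varphi=\sqrt{1-r^2}\sum_{t\geq0}r^{t-1}(t-(t+1)r^2)U^te_0$. So the difference on the left is a sum of the terms $\E\|\chi U^te_0\|^2$ with coefficients
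\[
(1-r^2)r^{2t-2}\big[(t-(t+1)r^2)^2-r^2\big]=\sinh^2\eta\;\partial_\eta^2\big[(1-r^2)r^{2t}\big].\qedhere
\]
\end{proof}

\begin{theorem}\label{th:lower}
For every kick with $a\neq0$ there are $c,C>0$ such that $\E S_L(\mu_x)\geq c\log L-C$ for all $\tau\in\R$ and $L\geq1$.
\end{theorem}

\begin{proof}
Take $c$ from Theorem \ref{th:cont}, fix $\eta\leq c$, and write $p(s)=p(s,c/\eta)$. Then $p(\eta)\geq c$. For $M>1$, Lemma \ref{le:speed} gives $0\leq p\leq v/(cM)$ on $[M\eta,2M\eta]$. So this interval contains a point $s_0$ with $|p'(s_0)|\leq v/(cM^2\eta)$. Taylor's formula at $s_0$ and Lemma \ref{le:second} give
\[
c\leq\frac{3v}{cM}+\int_\eta^{s_0}(s-\eta)|p''(s)|ds\leq\frac{3v}{cM}+\int_\eta^{2M\eta}\sqrt{1-h(s)}\,\frac{ds}s .
\]
Fix $M\geq6v/c^2$. By Cauchy--Schwarz, $\int_\eta^{2M\eta}(1-h)\,ds/s\geq c^2/(4\log2M)$. Sum over consecutive intervals of this form and apply Lemma \ref{le:ent}.
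\end{proof}

\section{The density of states of the sawtooth rotor}

In Sections 6--9, $V$ is the sawtooth kick with $a\notin\Z$. Direct integration gives
\begin{equation}\label{eq:cauchy}
(n-m-a)W(n,m)=\kappa,\qquad\kappa=\frac{1-e^{2\pi ia}}{2\pi i}\neq0 .
\end{equation}
This is the rank one commutation relation of the Ruijsenaars--Schneider Lax matrix \cite{rui}. As for the integrable operators of \cite{iiks}, it is inherited by the resolvent.

\begin{lemma}\label{le:rank}
Let $U=DW$, where $D$ is any diagonal unitary. Then the matrix
\[
K(n,m)=(n-m-az\partial_z)\,G(z)(n,m)
\]
has rank at most one. If $|z|=e^{-\eta}$ and $\Lambda\subset\Z$ is a finite interval with $|\Lambda|\geq1/\eta$, then
\begin{equation}\label{eq:bloch}
\frac1{|\Lambda|}\sum_{n\in\Lambda}|zg_n'(z)|\leq\frac C\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $U_M$ be the compression of $U$ to $[-M,M]$ and $G_M=(1-zU_M)^{-1}$. Then
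\[
[N,G_M]-az\partial_zG_M=zG_M\big([N,U_M]-aU_M\big)G_M
\]
has rank at most one by \eqref{eq:cauchy}. The contractions $U_M$ converge strongly to $U$, so the entries converge to those of $K$. Hence all $2\times2$ minors of $K$ vanish.

The trace norm of the restriction of $K$ to $\Lambda\times\Lambda$ therefore equals its operator norm, which is at most $2|\Lambda|\|G(z)\|+|a|\|G(z)\|^2$. Its diagonal entries are $-azg_n'$. This gives \eqref{eq:bloch} for $\eta\leq1$. For $\eta\geq1$ use $|zg_n'|\leq r/(1-r)^2\leq\eta^{-2}$.
\end{proof}

Next we show that the density of states at resolution $\eta$ is nearly uniform on intervals much longer than $1/\eta$. The reason is that a tiny change of $x$ rotates the spectra of distant blocks against each other without deforming them.

\begin{proposition}\label{pr:dos}
For $0<\eta\leq1$ and every finite interval $\Lambda$,
\[
\Big\|\sum_{n\in\Lambda}(u_n-1)\Big\|_{L^2(\T^2)}\leq\frac C\eta\,(1+\eta|\Lambda|)^{7/8}.
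\]
\end{proposition}

\begin{proof}
Let $\ell=\lceil1/\eta\rceil$. By covariance and $u_n\geq0$, it suffices to treat $\Lambda=[0,L-1]$ with $L\geq\ell$. Put $\gamma_n=\eta rg_n'(r)=\gamma_0\circ T^n$ and
\[
Z_j=\frac1\ell\sum_{j\ell\leq n<(j+1)\ell}\gamma_n .
\]
By \eqref{eq:bloch}, $|Z_j|\leq C$.

We have $\gamma_0=\eta\langle G^*e_0,(G-1)e_0\rangle$. Both vectors have mean square norm at most $C/\eta$. When $(x,y)$ is shifted by $(\delta,\delta')$, their mean square change is at most
$C\sum_tr^{2t}t^2(|\delta|+\delta'^2)\leq C(|\delta|+\delta'^2)\eta^{-3}$, by Lemma \ref{le:speed}. Hence
\[
\E|\gamma_0(x+\delta,y+\delta')-\gamma_0(x,y)|\leq C(\sqrt{|\delta|}+|\delta'|)/\eta .
\]
The points $T^n(x+\delta,y)$ and $T^n(x,y+j\ell\delta)$ differ by $(\delta,(n-j\ell)\delta)$. So for $0\leq\delta\leq\varepsilon\eta^2$ and $\varepsilon\leq1$,
\[
\E|Z_j(x+\delta,y)-Z_j(x,y+j\ell\delta)|\leq C\sqrt\varepsilon .
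\]
Let $k>j$. Invariance of $\E$ under shifts of $x$ and of $y$ now gives
\begin{equation}\label{eq:shear}
\E(\overline{Z_j}Z_k)=\E\big(\overline{Z_j(x,y)}\,Z_k(x,y+(k-j)\ell\delta)\big)+O(\sqrt\varepsilon).
\end{equation}

Take $\varepsilon=(k-j)^{-1/2}$ and average \eqref{eq:shear} over $\delta$. This averages $Z_k$ over a $y$-interval of length $q\eta$, where $q\geq(k-j)^{1/2}$. For fixed $x$ we have $Z_k=-i\eta\Phi'(y+i\eta)$, where $\Phi(E)$ is the average of $(1-e^{iE}U_x)^{-1}(n,n)$ over the $k$th block. By \eqref{eq:bloch}, $|\Phi'(E)|\leq C/\im E$ for $\im E\geq\eta$. Move the path of integration to the other three sides of the rectangle that reaches height $q\eta$. The average of $Z_k$ is then seen to be at most $C(1+\log q)/q\leq Cq^{-1/2}$ in modulus. Therefore $|\E(\overline{Z_j}Z_k)|\leq C(k-j)^{-1/4}$.

Summing over $j,k$, and using \eqref{eq:bloch} for an incomplete last block, we get
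$\|L^{-1}\sum_{n\in\Lambda}\gamma_n\|_{L^2}\leq C(L\eta)^{-1/8}$.
Put $Y(\eta)=L^{-1}\sum_{n\in\Lambda}u_n$. Since $\partial_\eta u_n=-2\re\gamma_n/\eta$, we have shown that
\[
\|Y'(s)\|_{L^2}\leq Cs^{-1}(Ls)^{-1/8},\qquad1/L\leq s\leq1 .
\]
Parseval's identity in $y$ gives $\|Y(1)-1\|_{L^2}\leq\|Y'(1)\|_{L^2}$. Integrating from $\eta$ to $1$ yields $\|Y(\eta)-1\|_{L^2}\leq C(L\eta)^{-1/8}$, as claimed.
\end{proof}

\section{Tails of the momentum distribution}

A single kick throws the momentum a distance $R$ or more with probability of order $1/R$. We now show that interference does not prevent these probabilities from adding up over time.

\begin{theorem}\label{th:tails}
For the sawtooth kick with $a\notin\Z$ there is $c>0$ such that
\[
\frac cM\leq p(\eta,M/\eta)\leq\frac vM\qquad\text{for all }\tau\in\R,\ 0<\eta\leq1,\ M\geq1 .
\]
\end{theorem}

\begin{proof}
The upper bound is in Lemma \ref{le:speed}. Let $L=b/\eta$ with $b$ large, and put $\alpha(t)=(t-iL)/(t+iL)$ and $A=\alpha(N)$. By \eqref{eq:cauchy}, the entries of $AW-W\alpha(N+a)$ are
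$2iL\kappa\,(n+iL)^{-1}(m+a+iL)^{-1}$.
This operator has rank one, and its norm tends to $2\pi|\kappa|$ as $L\to\infty$. Define the unitaries $U_1=AUA^{-1}$ and $U_2=U(1+d)$, where $d$ is diagonal with entries
\[
d_n=\frac{\alpha(n+a)}{\alpha(n)}-1=\frac{2iaL}{n^2+L^2}\big(1+O(1/L)\big).
\]
They differ by rank one, so $U_1=U_2(1+\zeta\xi\xi^*)$ with $\|\xi\|=1$ and $c\leq|\zeta|\leq2$. Let $G_j=(1-rU_j)^{-1}$, and consider the Fredholm determinants
\begin{align*}
\mathcal D_1&=\det((1-rU_1)G_2)=1-\zeta\langle\xi,(G_2-1)\xi\rangle,\\
\mathcal D_2&=\det((1-rU_2)G)=\det(1-(G-1)d).
\end{align*}
Their product is $\det(1-r(U_1-U)G)$, and this equals $1$. Indeed, it does so for the compressions to $[-M,M]$, which are conjugate to each other. The limit $M\to\infty$ is justified because $U_1-U$ is trace class and $G_M,G_M^*$ converge strongly to $G,G^*$.

We claim that $\mathcal D_2\to1$ in probability as $b\to\infty$, uniformly in $\eta$ and $\tau$. First, $\|(G-1)d\|\leq C/b$ and $\E\|(G-1)d\|_\HS^2\leq C/b$. Thus
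\[
\log\mathcal D_2=-\sum_nd_n(g_n-1)+O\big(\|(G-1)d\|^2_\HS\big).
\]
The relative error $O(1/L)$ in $d_n$ contributes $O(1/b)$ to the sum. For the main term write $L/(n^2+L^2)=\int_{|n|}^\infty2LR(R^2+L^2)^{-2}dR$. As $g_n-1$ has only positive frequencies in $y$, Proposition \ref{pr:dos} also holds with $g_n-1$ in place of $u_n-1$. So the main term has $L^2$ norm at most
\[
\frac C\eta\int_0^\infty\frac{LR\,(1+\eta R)^{7/8}}{(R^2+L^2)^2}\,dR\leq Cb^{-1/8},
\]
and the claim follows.

Hence for large $b$ we have $|\mathcal D_1-1|\leq|\zeta|/4$ with probability at least $1/2$. On this event \eqref{eq:ward} gives
$(1-r^2)\|G_2\xi\|^2=1+2\re\langle\xi,(G_2-1)\xi\rangle\geq\frac12$.
So the operator $G_1-G_2=r\zeta\mathcal D_1^{-1}G_2U_2\xi\xi^*G_2$ has norm at least $c/\eta$. Also $\|G_2-G\|\leq C/(b\eta)$ and $G_1=AGA^{-1}$. For $b$ larger than some $b_0$ we conclude that
\begin{align*}
\frac c{\eta^2}\leq\E\|[A,G]\|_\HS^2&=\sum_k\E|G(k,0)|^2\sum_n|\alpha(n+k)-\alpha(n)|^2\\
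&\leq CL\sum_k\E|G(k,0)|^2\min\Big(1,\frac{k^2}{L^2}\Big).
\end{align*}
In other words, $\int_0^12t\,p(\eta,tL)dt\geq c/b$. By the upper bound, the range $t\leq\varepsilon=c/(4v)$ contributes at most $c/(2b)$. Thus $p(\eta,\varepsilon b/\eta)\geq c/(2b)$. Take $b=\max(b_0,M/\varepsilon)$.
\end{proof}

\section{Singularity of the spectrum for $0<|a|<1$}

We now examine scales at which the spectral measure looks like Lebesgue measure. There $K(0,0)$ is small. Since $K$ has rank one, either its zeroth column or its zeroth row must be small as well. This means that, forward or backward in time, the state does not feel the jump and moves with velocity $a$. The density of states along its path must then be at least about $1/|a|$.

\begin{definition}
Let $U=DW$ with $D$ a diagonal unitary. We say that $U$ is \emph{$(\varepsilon,B)$-flat at scale $\eta$} if
\[
\int_\eta^{2\eta}\rho(s)^2\frac{ds}s\leq\varepsilon,\qquad
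(1-r^2)\sum_n|\eta n|^{1/2}\big(|G(n,0)|^2+|G(0,n)|^2\big)\leq Bu(\eta).
\]
\end{definition}

For the rotor, Lemma \ref{le:speed} gives $\E\sum_n|n|^{1/2}|U^t(n,0)|^2\leq C|t|^{1/2}$ for both signs of $t$. So the left side of the second condition has bounded mean, and
\begin{equation}\label{eq:tight}
\E\big(u(\eta)\one\{\text{the second condition fails}\}\big)\leq C/B .
\end{equation}
Put $X=\eta N$. For $\im E>0$ define
\[
\psi^+(E)=\sqrt{\eta/u(\eta)}\;G(e^{i\eta E})e_0,\qquad\psi^-(E)=\sqrt{\eta/u(\eta)}\;G(e^{i\eta E})^\top e_0 .
\]
By \eqref{eq:u} and Harnack's inequality, these analytic $\ell^2$-valued functions are locally bounded, uniformly in $D$ and $\eta\leq1$.

\begin{proposition}\label{pr:flat}
Fix $B$. Consider a sequence of operators $DW$ which are $(\varepsilon,B)$-flat at scale $\eta$, where $\varepsilon,\eta\to0$ along the sequence. There are a sign $\pm$ and a subsequence along which
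\begin{itemize}
\item[(i)] $\|e^{\pm isX}\psi^\pm(E)-\psi^\pm(E+as)\|\to0$ locally uniformly in $E$, for every $s\in\R$;
\item[(ii)] $\displaystyle\liminf\ \eta\sum_{n:\,0\leq\pm\eta n/a\leq b}u_n\geq b-\tfrac12$ for every $b>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $z=e^{i\eta E}$. The functions $F(E)=1+2(g_0(z)-g_0(r))/u(\eta)$ have positive real part and $F(i)=1$, so they form a normal family. For $1\leq t\leq2$ we have $|F'(it)|\leq2\rho(\eta t)$. By flatness every limit function is constant, so $F\to1$ and $F'\to0$ locally uniformly. Then \eqref{eq:ward}, applied to $U$ and to $U^\top$, gives
\begin{equation}\label{eq:gram}
\langle\psi^\pm(E),\psi^\pm(E')\rangle=\frac{\eta(\overline{F(E)}+F(E'))}{2(1-e^{i\eta(E'-\bar E)})}\longrightarrow\int_0^\infty\overline{e^{iEt}}e^{iE't}dt .
\end{equation}

\emph{Choice of the sign.} Let $Q=(1+X^2)^{-1/2}K(1+X^2)^{-1/2}$. From the definition of $K$, this is a bounded operator of norm $O(\eta^{-2})$, locally uniformly in $E$. It has rank at most one, so $\|Qe_0\|\,\|Q^\top e_0\|=|Q(0,0)|\,\|Q\|$. Since $\eta z\partial_z=-i\partial_E$, this identity reads
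\[
\prod_\pm\big\|(1+X^2)^{-1/2}(X\pm ia\partial_E)\psi^\pm(E)\big\|=\tfrac12|a|\,\eta^2\|Q\|\,|F'(E)|\longrightarrow0 .
\]
Suppose that one factor does not tend to zero locally uniformly. Pair the function in it with suitable unit vectors and pass to a subsequence, to get scalar analytic functions with a non-zero limit. The other factor then tends to zero locally uniformly away from the zeros of this limit, and hence everywhere by the maximum principle. So along a subsequence one of the factors tends to zero locally uniformly.

Passing from $U$ to $U^\top$ and from $a$ to $-a$ exchanges the factors and preserves every $u_n$. The rest of the proof uses only unitarity. We may therefore assume that the sign is $+$, and write $\psi=\psi^+$.

\emph{Proof of (i).} Let $\chi_M=\one\{|X|\leq M\}$. We have shown that $\chi_M\partial_E(e^{-iEX/a}\psi(E))\to0$. Integrating,
\begin{equation}\label{eq:ode}
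\chi_M\big(\psi(E)-e^{i(E-i)X/a}\psi(i)\big)\to0\qquad\text{for every }M .
\end{equation}
Flatness gives $\|(1-\chi_M)\psi(i)\|^2\leq CBM^{-1/2}$. For real $s$, both $\|\psi(i+s)\|^2$ and $\|\psi(i)\|^2$ tend to $\frac12$. So on the line $\im E=1$ the cutoff can be removed:
\begin{equation}\label{eq:line}
\psi(i+s)-e^{isX/a}\psi(i)\to0 .
\end{equation}
This gives (i) on that line, and Vitali's theorem extends it to all $E$.

\emph{Proof of (ii).} By \eqref{eq:gram} and \eqref{eq:line}, the Fourier transforms of the measures $\sum_n|\langle e_n,\psi(i)\rangle|^2\delta_{\eta n/a}$ tend to $1/(2-is)$. So these measures converge weakly to $e^{-2t}dt$ on $(0,\infty)$. For a finite sum $q(t)=\sum c_ke^{iE_kt}$ with $\im E_k>0$, put $\psi[q]=\sum c_k\psi(E_k)$. Let $\chi=\one\{0\leq X/a\leq b\}$. By \eqref{eq:ode}, $\chi\psi[q]=\chi\,q(X/a)e^{X/a}\psi(i)+o(1)$. Hence
\begin{equation}\label{eq:box}
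\|\chi\psi[q]\|^2\to\int_0^b|q(t)|^2dt .
\end{equation}
Suppose that all $E_k\neq i$. The identity $(z-r)G(r)G(z)=zG(z)-rG(r)$ shows that
\[
\eta G\psi[q]=\psi[\tilde q]+o(1),\qquad\tilde q(t)=\int_0^te^{-(t-t')}q(t')dt' .
\]
Let $q_1,q_2,\dots$ be the orthonormal basis of $L^2(0,\infty)$ obtained from $e^{-2t},e^{-3t},\dots$ by Gram--Schmidt. For fixed $m$, the Gram matrix of $\psi[q_1],\dots,\psi[q_m]$ tends to the identity by \eqref{eq:gram}. So \eqref{eq:box} gives
\[
\liminf\eta^2\|\chi G\|_\HS^2\geq\sum_{j\leq m}\int_0^b|\tilde q_j(t)|^2dt .
\]
By Parseval's identity, $\sum_{j\geq1}|\tilde q_j(t)|^2=\frac12(1-e^{-2t})$. Thus the limit of the right side as $m\to\infty$ is at least $\frac12(b-\frac12)$. Finally, $\|\chi G\|_\HS^2=(1-r^2)^{-1}\sum_{0\leq\eta n/a\leq b}u_n$ by \eqref{eq:u}, and $1-r^2\sim2\eta$.
\end{proof}

\begin{theorem}\label{th:sc}
For the sawtooth kick with $0<|a|<1$, every $\tau\in\R$ and almost every $x$, the spectrum of $U_x$ is purely singular continuous.
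\end{theorem}

\begin{proof}
There are no eigenvalues by Theorem \ref{th:cont}. Fix large $b$ and $B$. By Proposition \ref{pr:flat}(ii) there is $\varepsilon>0$ with the following property. If $U$ is $(\varepsilon,B)$-flat at a scale $\eta\leq\varepsilon$, then the event
\[
\mathcal E_\Lambda=\Big\{\eta\sum_{n\in\Lambda}u_n\geq b-1\Big\}
\]
occurs for one of the two intervals $\Lambda=\{n:0\leq\pm n\leq|a|b/\eta\}$.

Let $\ell=\lceil1/\eta\rceil$ and $\Lambda'=\Lambda+[0,\ell-1]$, so that $\eta|\Lambda'|\leq|a|b+2$. For $0\leq j<\ell$, covariance gives
\[
\E(u_0\one_{\mathcal E_\Lambda})=\E(u_j\one_{\mathcal E_{\Lambda+j}})\leq\E\Big(u_j\one\Big\{\eta\sum_{n\in\Lambda'}(u_n-1)\geq(1-|a|)b-3\Big\}\Big).
\]
Average over $j$ and apply the Cauchy--Schwarz and Chebyshev inequalities. By Proposition \ref{pr:dos}, used for $[0,\ell-1]$ and for $\Lambda'$, the result is at most $Cb^{-1/8}$. With \eqref{eq:tight} we get, for $\eta\leq\varepsilon$,
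\begin{equation}\label{eq:rare}
\E\Big(u(\eta)\one\Big\{\int_\eta^{2\eta}\rho(s)^2\frac{ds}s\leq\varepsilon\Big\}\Big)\leq\frac CB+Cb^{-1/8}.
\end{equation}

Let $m(x,y)$ be the density of the absolutely continuous part of $\mu_x$. For almost every $(x,y)$, $u(\eta)\to m(x,y)$ and $g_0$ has a finite non-tangential limit at $z=1$. Cauchy's estimate then gives $(1-r)g_0'(r)\to0$, so $\rho(\eta)\to0$ almost everywhere on $\{m>0\}$. By Fatou's lemma, $\E m$ is at most the right side of \eqref{eq:rare}. As $b$ and $B$ are arbitrary, $\mu_x$ is singular for almost every $x$. The spectral measure of $e_n$ is a rotation of $\mu_{x-2\tau n}$, so the same holds for all $e_n$.
\end{proof}

\section{An upper bound for the entropy for $a\notin\Z$}

When $|a|>1$, motion with velocity $a$ does not overfill the density of states. We use a different obstruction. If nearly all of the spectral measure were flat at some scale, a recurrence argument would show that the jump is felt in neither direction of time. This contradicts Theorem \ref{th:tails}.

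\begin{proposition}\label{pr:h}
There is $c>0$ such that $\int_\eta^{2\eta}h(s)\,ds/s\geq c$ for all $\tau\in\R$ and $0<\eta\leq c$.
\end{proposition}

\begin{proof}
Suppose that the integral tends to zero along a sequence of pairs $(\tau,\eta)$ with $\eta\to0$. All limits below are along this sequence. By Markov's and Harnack's inequalities and \eqref{eq:tight}, for fixed $\varepsilon$ and $B$,
\begin{equation}\label{eq:most}
\E\big(u(\eta)\one\{U\text{ is not }(\varepsilon,B)\text{-flat at scale }\eta\}\big)\leq C/B+o(1).
\end{equation}
Fix $s\in\R$ and put
\[
\delta^\pm=\sup_{|E-i|\leq1/2}\|e^{\pm isX}\psi^\pm(E)-\psi^\pm(E+as)\| .
\]
These quantities are uniformly bounded. By Proposition \ref{pr:flat}(i), for given $B$ we can make $\min(\delta^+,\delta^-)$ uniformly small on flat operators by taking $\varepsilon$ and $\eta$ small. So \eqref{eq:most} gives $\E(u(\eta)\min(\delta^+,\delta^-)^2)\to0$.

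Let $\Pi$ be the covariant diagonal projection with $\Pi(0,0)=\one\{\delta^+\leq\delta^-\}$. In this proof we set $U_1=\sigma_{\eta s}(U)$, $U_2=e^{i\eta as}U$ and
\[
\Delta(E)=(1-e^{i\eta E}U_1)^{-1}-(1-e^{i\eta E}U_2)^{-1}.
\]
The zeroth column and row of $\Delta(E)$ are $\sqrt{u(\eta)/\eta}$ times the vectors in the definitions of $\delta^+$ and $\delta^-$. Hence, uniformly for $|E-i|\leq\frac12$,
\begin{equation}\label{eq:sides}
\|\Delta(E)\Pi\|_2+\|(1-\Pi)\Delta(E)\|_2=o(\eta^{-1/2}).
\end{equation}
By Cauchy's formula the same holds for each derivative of $\Delta$ at $E=i$.

Consider the unitaries $\Theta_j=(U_j-r)(1-rU_j)^{-1}$ and the operators
\[
\Psi_j=1+r\Theta_j=(1-r^2)(1-rU_j)^{-1},\qquad Q_k=\Theta_1^k-\Theta_2^k .
\]
Since $\|\Psi_j\|_2^2=1-r^2$, we have $\|Q_k\|_2\leq k\|Q_1\|_2\leq Ck\sqrt\eta$. Next, $\Theta_j^k$ is a polynomial in $\Psi_j$, and
\[
m!\,(1-zU_j)^{-m-1}=(z\partial_z+1)\cdots(z\partial_z+m)(1-zU_j)^{-1}.
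\]
So for fixed $k$, $Q_k$ is a linear combination of $\Delta(i),\dots,\Delta^{(k-1)}(i)$ with coefficients $O(\eta)$. By \eqref{eq:sides}, $\|Q_k\Pi\|_2+\|(1-\Pi)Q_k\|_2=o(\sqrt\eta)$. Inserting $\Pi+(1-\Pi)$ between the factors, we get $\|Q_kQ_1\|_1=o(\eta)$.

We have the identities $Q_1\Theta_2^{k}=Q_{k+1}-\Theta_1Q_k$ and $Q_1^*=-\Theta_1^*Q_1\Theta_2^*$. They turn the last estimate into
\begin{equation}\label{eq:wander}
\|Q_1^*\Theta_2^kQ_1\|_1=o(\eta)\qquad\text{for every }k\geq1 .
\end{equation}
Put $Y_k=\Theta_2^kQ_1Q_1^*\Theta_2^{-k}$. Then $\|Y_k\|_2^2\leq C\eta$. By \eqref{eq:wander}, for $j<k$,
\[
\tr(Y_jY_k)=\|Q_1^*\Theta_2^{k-j}Q_1\|_2^2=o(\eta),\qquad\tr(Y_k\Psi_2)=\|Q_1\|_2^2+o(\eta).
\]
For fixed $M$, the Cauchy--Schwarz inequality gives
\[
M\|Q_1\|_2^2\leq\|\Psi_2\|_2\,\|Y_1+\dots+Y_M\|_2+o(\eta)\leq C\sqrt M\,\eta+o(\eta).
\]
As $M$ is arbitrary, $\|\Psi_1-\Psi_2\|_2=r\|Q_1\|_2=o(\sqrt\eta)$. It follows that
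\begin{align*}
(1-r^2)\sum_ne^{is\eta n}\,\E|G(n,0)|^2&=\tr(G^*\Psi_1)=\tr(G^*\Psi_2)+o(1)\\
&=\frac{1-r^2}{1-r^2e^{i\eta as}}+o(1)\longrightarrow\frac2{2-ias}.
\end{align*}
This holds for every $s$. By L\'evy's continuity theorem the rescaled momentum has an exponential limit law, and $p(\eta,M/\eta)\to e^{-2M/|a|}$ for each $M>0$. For large $M$ this contradicts Theorem \ref{th:tails}.
\end{proof}

Summing Proposition \ref{pr:h} over dyadic scales in Lemma \ref{le:ent}, and recalling Theorem \ref{th:lower}, we reach our main result.

\begin{theorem}\label{th:main}
For the sawtooth kick with $a\notin\Z$ there are $c,C>0$, depending only on $a$, such that
\[
c\log L-C\leq\E S_L(\mu_x)\leq(1-c)\log L+C
\]
for every $\tau\in\R$ and $L\geq1$. In particular, the mean information dimensions of the sawtooth rotor lie strictly between $0$ and $1$ if and only if $a$ is not an integer.
\end{theorem}

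\section{Discussion and open problems}

\subsection{Kicks with zero mean force}
Proposition \ref{pr:virial} gives no delocalization when the jumps cancel. This excludes all even kicks, among them the square well of \cite{gw2}. Logarithmic singularities \cite{gw1,cl} are not covered either.

\subsection{The spectral type for $|a|>1$}
For the sawtooth with non-integer $|a|>1$ we have proved that the spectrum is purely continuous and that the mean dimension is below one. We have not excluded an absolutely continuous component.

\subsection{The value of the dimension}
For independent phases and $0<a<1$, the value $1-(1-a)^2$ is predicted in \cite{bg}. We do not know whether $\E S_L/\log L$ has this limit, or any limit, for the rotor with a typical period. We have also not determined the other multifractal exponents, or the dimension of $\mu_x$ for an individual $x$.

\subsection{Zero quasi-momentum}
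The spectral type for a prescribed $x$, such as $x=0$, remains open. The averaged bounds do have a version at fixed $x$ when $\tau/\pi$ is irrational. Starting from $e_n$ amounts to replacing $x$ by $x-2\tau n$, and $p$ and $H$ are averages of continuous functions of $x$. So the average over $x$ can be replaced by the average over initial momenta.

\end{document}
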